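\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cl}{cl}
\def\dd{\hbox{-}}
\newcommand{\poi}{\mathbb N}

\newcounter{claimno}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno) \textit{#1}\par\medskip}

\title[Induced Cycles of Few Lengths]{Induced Cycles of Few Lengths: Quasi-Polynomial Algorithms and Polynomial Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n$-vertex graph whose induced cycles have at most $c$ different lengths.
We show that \textsc{Maximum Weight Independent Set}, \textsc{Maximum Weight Induced Forest} and \textsc{List $3$-Coloring} can be solved on $G$ in time $n^{c^{O(1)}\log^5 n}$.
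No sparsity is assumed, and the cycles may be arbitrarily long.
We also show that $G$ has treewidth at most $c^{O(1)}d^4$ if it is $d$-degenerate, and at most $(2^tc)^{O(t)}$ if it has no induced $K_{t+1}$ or $K_{t,t}$.
The last bound makes a theorem of Chudnovsky and Maier polynomial in $c$, with an exponent of the right order.
All of these results come from one strategy in a separation game.
\end{abstract}

\maketitle

\section{Introduction}

We write $\poi$ for the positive integers and $\log$ for the binary logarithm.
All graphs are finite and simple.
Let $G$ be a graph.
We identify a set of vertices with the subgraph that it induces, and \emph{paths} in $G$ are always induced.
For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
We say that $G$ is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$.

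A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree.
The \emph{treewidth} $\tw(G)$ is the least $s$ for which this can be done with bags of size at most $s+1$.
Following \cite{CM}, we let $\cl(G)$ be the number of integers that occur as the length of an induced cycle of $G$.

Graphs with $\cl(G)\le c$ include those with no induced cycle longer than $c+2$.
They also include graphs with very long induced cycles, and describing them is a substantial task even when all induced cycles of length at least four have the same length \cite{Cook}.
Chudnovsky and Maier \cite{CM} proved that if $\cl(G)\le c$ and $G$ has no induced $K_{t+1}$ or $K_{t,t}$, then $\tw(G)$ is bounded in terms of $c$ and $t$.
This extended a theorem of Wei\ss auer \cite{Weissauer} on graphs with no long induced cycle.
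It makes many optimization problems tractable in the sparse case, but it does not apply once large cliques or bicliques are present.

In the presence of cliques and bicliques, the known algorithms need the induced cycles to be short.
Gartland and Lokshtanov \cite{GL} found maximum weight independent sets in quasi-polynomial time in graphs with no long induced path (see also \cite{PPR}).
Gartland, Lokshtanov, Pilipczuk, Pilipczuk and Rz\k{a}\.zewski \cite{GLPPR} extended this to graphs with no long induced cycle, and to other sparse induced subgraphs such as forests.
More recently, approximation schemes were found for graphs with few pairwise anticomplete long induced cycles \cite{BCMPR,CMPRR}; those classes are incomparable with ours.
Our first result shows that it suffices to bound the \emph{number} of lengths.

\begin{theorem}\label{thm:algo}
Given an integer $c\ge2$ and an $n$-vertex graph $G$ with $\cl(G)\le c$, each of the following can be done in time $n^{c^{O(1)}\log^5n}$.
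\begin{enumerate}[\rm (a)]
\item Find a stable set of maximum weight.
\item Find an induced forest of maximum weight.
\item Given a list $\Lambda(v)\subseteq\{1,2,3\}$ for each vertex $v$, find a proper coloring from these lists or decide that there is none.
\end{enumerate}
\end{theorem}

Here and below, $O(\cdot)$ hides only absolute constants, and arithmetic on weights has unit cost.
The running time remains quasi-polynomial when $c$ is polylogarithmic in $n$.
Since $\cl(G)\le n$ for every graph, the dependence on $c$ cannot be $2^{o(c)}$ unless the Exponential Time Hypothesis fails \cite{IPZ}.

The bound in \cite{CM} is not explicit.
It comes from repeated uses of Ramsey's theorem and from structure theorems such as those of \cite{tw16,tw17}.
Our second result gives polynomial bounds, with a proof that needs none of those structure theorems.

\begin{theorem}\label{thm:tw}
Let $c\ge2$ and $d,t\in\poi$, and let $G$ be a graph with $\cl(G)\le c$.
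\begin{enumerate}[\rm (a)]
\item If $G$ is $d$-degenerate, then $\tw(G)\le c^{O(1)}d^4$.
\item If $G$ has no induced $K_{t+1}$ or $K_{t,t}$, then $\tw(G)\le(2^tc)^{O(t)}$.
\end{enumerate}
\end{theorem}

The exponent of $c$ in (b) has to grow linearly with $t$ (see Section \ref{sec:tw}).
For $d$-degenerate graphs with no induced cycle longer than $\ell$, part (a) improves the bound $(d\ell)^{O(\ell)}$ of \cite{GLPPR} to $\ell^{O(1)}d^4$.
We have made no effort to optimize the absolute constants.

Our methods do not settle the following.

\begin{question}
For fixed $c$, can a maximum weight stable set of a graph with $\cl(G)\le c$ be found in polynomial time?
\end{question}

\subsection{Key structures}

Let $P$ be a path whose vertices $p_i$ are indexed by consecutive integers, and write $P[i,j]$ for the subpath from $p_i$ to $p_j$.
Suppose that $u\notin P$ has a neighbor in $P$.
The \emph{span} of $u$ on $P$ is the interval $[f(u),l(u)]$, where $p_{f(u)}$ and $p_{l(u)}$ are the first and last neighbors of $u$.
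A subset of $N(P)$ is \emph{aligned on $P$} if it is stable and its members have pairwise disjoint spans.

A \emph{weight function} on $G$ is a map $w:V(G)\to[0,1]$ with total $1$.
Given $w$ and $\lambda\in\poi$, the \emph{$\lambda$-game} on $(G,w)$ is played by two players, Cutter and Keeper.
They maintain a set $U$ of \emph{live} vertices, which is initially $V(G)$.
Each round has two steps.
\begin{itemize}
\item Cutter plays a nonempty set of live vertices, called a \emph{batch}.
\item Keeper discards the batch from $U$, together with any other vertices of Keeper's choice. Every vertex that remains live must have a neighbor in at most $\lambda$ of the batches played so far.
\end{itemize}
Cutter wins as soon as every component of $G[U]$ has weight at most $1/2$.
The \emph{cost} of a sequence of rounds is the total size of its batches.
Most of our work goes into the next theorem, in which the cost does not depend on the size of the graph.

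\begin{theorem}\label{thm:game}
Let $c\ge2$ and $\lambda\in\poi$, and let $G$ be a graph with $\cl(G)\le c$.
For every weight function $w$, Cutter has a strategy that wins the $\lambda$-game on $(G,w)$ at cost at most $c^{O(1)}\lambda^4$.
\end{theorem}

\subsection{Proof outline and organization}

In Section \ref{sec:domes}, we show that if a path is anticomplete to a connected set, then their common neighbors are dominated by $c^{O(1)}$ vertices.
This is a quantitative form, valid in all graphs, of the lemma of \cite{CM} that a large \emph{dome} produces many cycle lengths.
With the path argument of Gy\'arf\'as \cite{Gyarfas}, it gives balanced separators that are dominated by few vertices.

Cutter plays such a dominating set $D$.
Keeper may keep the neighbors of $D$ alive, so this alone need not separate anything.
In Section \ref{sec:reducing}, we reduce Theorem \ref{thm:game} to the task of detaching a large piece of the graph from the neighbors of a single vertex $r$.
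Section \ref{sec:cut} carries out this task.
The idea is that the cycle lengths restrict the \emph{positions} at which two paths leaving $r$ can first touch.
A few live vertices are then forced to have neighbors in many batches.

Theorems \ref{thm:tw} and \ref{thm:algo} follow in Sections \ref{sec:tw} and \ref{sec:algo}, by choosing how Keeper plays.
In a sparse graph, Keeper can obey the rules while discarding few vertices.
In an arbitrary graph, Keeper can obey them with $\lambda=\lceil\log n\rceil$ while discarding few vertices of a given solution.
This last step is a variant of the level-set branching of Gartland and Lokshtanov \cite{GL}.

Throughout Sections \ref{sec:domes}--\ref{sec:cut}, we fix a graph $G$, an integer $c\ge\max\{2,\cl(G)\}$ and a weight function $w$.
We let $L$ be the set of lengths of induced cycles of $G$, so $|L|\le c$.

\section{Dominating a dome}\label{sec:domes}

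In this section, we prove Theorem \ref{thm:dome} and deduce Lemma \ref{lem:separator}.

\subsection{Aligning the neighbors}

We first reduce to aligned sets.

\begin{lemma}\label{lem:align}
Let $P$ be a path, let $B$ be a connected set anticomplete to $P$, and let $W\subseteq N(P)\cap N(B)$.
Then there are a set $W'\subseteq W$ aligned on $P$ and a set $X\subseteq P$ with $|X|\le4c^3|W'|$ such that every vertex of $W$ has a neighbor in $X\cup W'$.
\end{lemma}

\begin{proof}
Let $\Delta$ consist of $0$ and all integers $\delta$ such that $2\delta=\ell_1-\ell_2+\ell_3-e$ for some $\ell_1,\ell_2,\ell_3\in L$ and $e\in\{2,3,4\}$.
Then $|\Delta|\le4c^3$.

\sta{\label{sta:delta}If $u,u'\in W$ are distinct and nonadjacent, and $f(u')\le l(u)\le l(u')$, then $u'$ is adjacent to $p_{l(u)+\delta}$ for some $\delta\in\Delta$.}

We may assume that $u'$ is not adjacent to $p_{l(u)}$.
Let $p_x$ and $p_y$ be consecutive neighbors of $u'$ with $x<l(u)<y$, and let $z\ge x$ be least such that $u$ is adjacent to $p_z$.
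Put $\delta=y-l(u)$ and $\delta'=z-x$.
A path from $u$ to $u'$ with interior in $B$ forms an induced cycle with each of $P[x,z]$ and $P[l(u),y]$.
Hence $\delta-\delta'$ is a difference of two members of $L$.

If $l(u)-z\ge2$, then $u$, $u'$, $P[x,z]$ and $P[l(u),y]$ form an induced cycle of length $\delta+\delta'+4$.
Otherwise, $u'$ and $P[x,y]$ form an induced cycle of length $\delta+\delta'+2$ or $\delta+\delta'+3$.
Since $2\delta=(\delta-\delta')+(\delta+\delta')$, this proves \eqref{sta:delta}.

\medskip

Start with $W'=X=\varnothing$.
While some vertex of $W$ has no neighbor in $X\cup W'$, choose such a vertex $u$ with $l(u)$ least.
Add $u$ to $W'$, and add to $X$ all vertices of $P$ of the form $p_{l(u)+\delta}$ with $\delta\in\Delta$.
If $u'$ is chosen after $u$, then $u'$ is not adjacent to $u$ and $l(u')\ge l(u)$.
By \eqref{sta:delta}, we have $f(u')>l(u)$.
Thus $W'$ is aligned.
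\end{proof}

\subsection{Bounding an aligned set}

The simplest case is that of a ladder.

\begin{lemma}\label{lem:ladder}
Let $P$ and $R$ be anticomplete paths, and let $Y_1,\dots,Y_m$ be pairwise anticomplete paths disjoint from $P\cup R$.
Suppose that in each $Y_i$, the first vertex and no other has a neighbor in $P$, and the last vertex and no other has a neighbor in $R$.
If the first vertices have pairwise disjoint spans on $P$, and the last vertices have pairwise disjoint spans on $R$, then $m\le9c^4$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Szekeres theorem \cite{ES}, after renumbering and possibly reversing $R$, there is $h\ge\sqrt m$ such that $Y_1,\dots,Y_h$ attach in this order to both $P$ and $R$.
Let $[f_i,l_i]$ and $[a_i,b_i]$ be the two spans belonging to $Y_i$.
For $i<j\le h$, the paths $Y_i$, $Y_j$, $P[l_i,f_j]$ and $R[b_i,a_j]$ form an induced cycle of length
\[
\ell_{i,j}=|V(Y_i)|+|V(Y_j)|+(f_j-l_i)+(a_j-b_i)+2.
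\]
For $1<i<h$, the difference $\ell_{1,i}-\ell_{i,h}$ equals $f_i+l_i+a_i+b_i$ plus a constant, so it strictly increases with $i$.
It takes at most $c^2$ values.
Hence $h\le c^2+2$ and $m\le9c^4$.
\end{proof}

\begin{lemma}\label{lem:aligned}
Let $P$ be a path, let $B$ be a connected set anticomplete to $P$, and let $W\subseteq N(P)\cap N(B)$ be aligned on $P$.
Then $|W|=O(c^{10})$.
\end{lemma}

\begin{proof}
Let $W=\{u_1,\dots,u_m\}$, with spans $[f_i,l_i]$ in increasing order, and assume that $m\ge3$.
We may assume that $B$ is minimal subject to being connected and containing a neighbor of each $u_i$.
Let $R^+=r_0\dd r_1\dd\cdots\dd r_{h+1}$ be a path from $r_0=u_1$ to $r_{h+1}=u_m$ whose interior $R$ lies in $B$.

\sta{\label{sta:direct}Only $O(c^8)$ vertices of $W$ have a neighbor in $R$.}

Let $v\in R$, and let $u_i$ be its first neighbor in $W$.
For every other neighbor $u_j$ of $v$, the vertices $v,u_i,u_j$ form an induced cycle with $P[l_i,f_j]$, and these cycles have different lengths.
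So $v$ has at most $c+1$ neighbors in $W$.

Apply Lemma \ref{lem:align} to the path $R$, the connected set $P$, and the stable set $W\cap N(R)$.
The resulting set $W'$ is aligned on both $P$ and $R$, so $|W'|\le9c^4$ by Lemma \ref{lem:ladder}.
Therefore $W\cap N(R)$ is dominated by at most $36c^7$ vertices of $R$.
This proves \eqref{sta:direct}.

\sta{\label{sta:attach}At most $27c^4$ vertices of $R$ have a neighbor in $B\setminus R$.}

For each component $C$ of $B\setminus R$, the set $B\setminus C$ is connected.
By minimality, some $u\in W$ has all of its neighbors in $B$ inside $C$.
Choose a path in $C\cup\{u\}$ that starts at $u$ and whose last vertex, and no other, has a neighbor in $R$.
We call it the \emph{tooth} of $C$.
A vertex of $W$ whose only neighbor in $B$ is $r_j\in R$ is a \emph{trivial tooth at $r_j$}.

Suppose that $r_i\in R$ has a neighbor in a component $C$ of $B\setminus R$, and let $R_i=R\cap\{r_{i-1},r_i,r_{i+1}\}$.
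We claim that there is a trivial tooth at a vertex of $R_i$, or a component of $B\setminus R$ all of whose neighbors in $R$ lie in $R_i$.
If $C$ is not such a component, then some $r_j\in R_i$ lies strictly between two neighbors of $C$ on $R$.
Then $R\setminus\{r_j\}$ lies in one component of $B\setminus\{r_j\}$.
If $B\setminus\{r_j\}$ is connected, then minimality gives a trivial tooth at $r_j$.
If not, then some component of $B\setminus R$ has $r_j$ as its only neighbor in $R$.
This establishes the claim, and we assign the corresponding tooth to $i$.

Indices that differ by at least three are assigned teeth that use different components and different vertices of $W$.
These teeth are pairwise anticomplete and satisfy the hypotheses of Lemma \ref{lem:ladder}, so there are at most $9c^4$ of them.
This proves \eqref{sta:attach}.

\medskip

Now let $u_i$ have no neighbor in $R$; in particular, $1<i<m$.
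Let $Y$ be a shortest path in $B\cup\{u_i\}$ from $u_i$ to a vertex with a neighbor in $R^+$.
Its last vertex lies in $B\setminus R$; let $[a,b]$ be the span of that vertex on $R^+$.
The path $Y$ forms an induced cycle with $R^+[0,a]$ and $P[l_1,f_i]$, and another with $R^+[b,h+1]$ and $P[l_i,f_m]$.
This remains true if $a=h+1$ or $b=0$, because $W$ is aligned.

The lengths of these two cycles differ by $a+b+f_i+l_i$ plus a constant independent of $i$.
By \eqref{sta:attach}, each of $a$ and $b$ takes at most $27c^4+2$ values.
Hence $f_i+l_i$ takes at most $c^2(27c^4+2)^2$ values.
The numbers $f_i+l_i$ are distinct, so together with \eqref{sta:direct} this proves the lemma.
\end{proof}

Lemmas \ref{lem:align} and \ref{lem:aligned} immediately give the following.

\begin{theorem}\label{thm:dome}
There is a positive integer $k=O(c^{13})$, depending only on $c$, with the following property.
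Let $P$ be a path, let $B$ be a connected set anticomplete to $P$, and let $W\subseteq N(P)\cap N(B)$.
Then there is $D\subseteq P\cup W$ with $|D|\le k$ such that every vertex of $W$ has a neighbor in $D$.
If $W$ is stable, then we may take $D\subseteq P$.
\end{theorem}

We keep this value of $k$ until the end of Section \ref{sec:cut}.

\begin{lemma}\label{lem:separator}
Every nonempty connected set $H\subseteq V(G)$ has a nonempty subset $D$ with $|D|\le k+1$ such that each component of $H\setminus N[D]$ has weight at most $w(H)/2$.
\end{lemma}

\begin{proof}
We grow a path as in \cite{Gyarfas}.
Let $B_0=H$ and $p_1\in H$.
Suppose that $p_1,\dots,p_j$ have been chosen, and that $H\setminus N[\{p_1,\dots,p_j\}]$ has a component $B_j$ of weight more than $w(H)/2$.
Then $B_j$ is a proper subset of the connected set $B_{j-1}$.
Choose $p_{j+1}\in B_{j-1}\setminus B_j$ with a neighbor in $B_j$.
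This vertex is adjacent to $p_j$ and to no earlier vertex of the path.

Let the process stop at $p_j$.
If $j=1$, take $D=\{p_1\}$.
Otherwise, apply Theorem \ref{thm:dome} to $p_1\dd\cdots\dd p_{j-1}$, $B_{j-1}$ and $H\cap N(B_{j-1})$, and let $D$ be the resulting set together with $p_j$.
Each component of $H\setminus N[D]$ is either disjoint from $B_{j-1}$ or contained in $B_{j-1}\setminus N[p_j]$.
In both cases its weight is at most $w(H)/2$.
\end{proof}

\section{Reducing to a cut}\label{sec:reducing}

In this section, we deduce Theorem \ref{thm:game} from Theorem \ref{thm:cut}, whose proof is postponed to Section \ref{sec:cut}.
We first translate Theorem \ref{thm:dome} into the language of the $\lambda$-game.

\begin{lemma}\label{lem:batches}
At any point of the game, let $P$ be a path of live vertices, and let $B\subseteq V(G)$ be a connected set anticomplete to $P$.
Then at most $k\lambda(\lambda+1)$ of the batches played so far meet $N(P)\cap N(B)$.
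\end{lemma}

\begin{proof}
Suppose that $m$ batches do, and choose a vertex of $N(P)\cap N(B)$ from each.
Every chosen vertex was live just before it was played, so it has at most $\lambda$ neighbors among the vertices chosen from earlier batches.
Hence at least $m/(\lambda+1)$ of the chosen vertices form a stable set.
By Theorem \ref{thm:dome}, this set is dominated by at most $k$ vertices of $P$.
Each of these is live, and so dominates at most $\lambda$ chosen vertices.
\end{proof}

\begin{theorem}\label{thm:cut}
At any point of the game, let $A_0$ be a set of live vertices with $w(A_0)>0$, and let $r$ be a vertex anticomplete to $A_0$.
At further cost $O(c^4k^3\lambda^2)$, Cutter can reach a position in which one of the following holds.
\begin{enumerate}[\rm (a)]
\item Every component of $G[A_0\cap U]$ has weight at most $0.9\,w(A_0)$.
\item Some component $A$ of $G[A_0\cap U]$ has weight more than $0.9\,w(A_0)$, and no live neighbor of $r$ has a neighbor in $A$.
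\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:game}]
Define
\[
q=k+2,\qquad \varepsilon=\frac1{2(q+1)^2}.
\]
Until Cutter wins, $G[U]$ has a unique component of weight more than $1/2$.
We denote it by $K$; it can only shrink as the game goes on.

Cutter plays in \emph{phases}.
To begin a phase, Cutter applies Lemma \ref{lem:separator} to $K$ and plays the resulting set $D$ as a batch.
Then, as long as $K\setminus N[D]$ has a component $A_0$ of weight at least $\varepsilon$, Cutter \emph{treats} $A_0$ by applying Theorem \ref{thm:cut} to $A_0\cap U$ and each $r\in D$ in turn.
More precisely, the threshold $0.9\,w(A_0)$ is kept fixed throughout: we use the strategy of Section \ref{sec:cut} for the original set $A_0$, which is valid also when some vertices of $A_0$ have already been discarded.
The phase ends when every component of $K\setminus N[D]$ has weight less than $\varepsilon$.

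\sta{\label{sta:phase}A phase contains at most $10/\varepsilon^2$ treatments.}

Suppose that after $A_0$ is treated, $G[A_0\cap U]$ has a component $A$ of weight more than $0.9\,w(A_0)$.
Every live vertex of $N(A)$ would lie in $N(D)$, and the treatment has excluded such vertices.
So $A$ is a component of $G[U]$.
Since $w(A)\le w(A_0)\le1/2$, it is disjoint from $K$.

Thus, in every case, each component of $K\setminus N[D]$ inside $A_0$ now has weight at most $0.9\,w(A_0)$.
The sum of the squared weights of the components of $K\setminus N[D]$ has therefore dropped by at least $\varepsilon^2/10$.
This sum is at most $1$ and never increases, which proves \eqref{sta:phase}.

\sta{\label{sta:phases}If $m$ phases have ended and Cutter has not won, then $m=O(k^3\lambda^2)$.}

Let $D_1,\dots,D_m$ be the batches that began these phases.
For each $i$, every component of $K\setminus N[D_i]$ has weight less than $\varepsilon$.
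Choose $v_0,\dots,v_q\in K$ independently at random, with probabilities proportional to $w$.
For fixed $i$, two of them lie in a common component of $K\setminus N[D_i]$ with probability at most $\binom{q+1}2\cdot2\varepsilon\le1/2$.
Fix a choice for which this happens for at most $m/2$ indices $i$.
At most $(q+1)\lambda$ of the sets $D_i$ contain a neighbor of some $v_a$.
So there is a set $I$ of at least $m/2-(q+1)\lambda$ indices $i$ for which $v_0,\dots,v_q$ lie in $q+1$ different components of $K\setminus N[D_i]$.

For $1\le a\le q$, let $Q_a$ be a shortest path in $K$ from $v_a$ to $v_0$.
For $i\in I$, let $x_{a,i}$ be the first vertex of $Q_a$ with a neighbor in $D_i$.
As $q>|D_i|$, there are $a\ne b$ such that $x_{a,i}$ and $x_{b,i}$ have a common neighbor in $D_i$.
Fix a pair $a,b$ for which this holds for a set $I'$ of at least $|I|/q^2$ indices.

The \emph{height} of a vertex of $K$ is its distance in $K$ from $v_0$.
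Let $h$ be the greatest height of a vertex of one of $Q_a,Q_b$ that lies on, or has a neighbor on, the other.
The parts of $Q_a$ and $Q_b$ of height at least $h-1$ together form a connected set containing $v_a$ and $v_b$.
Hence, for each $i\in I'$, one of $x_{a,i},x_{b,i}$ has height at least $h-1$.

At most four vertices of $Q_a\cup Q_b$ have height $h-1$ or $h$, and they account for at most $4\lambda$ indices.
The part of $Q_a$ of height more than $h$ is anticomplete to $Q_b$.
By Lemma \ref{lem:batches}, it contains $x_{a,i}$ for at most $k\lambda(\lambda+1)$ indices $i\in I'$.
The same holds with $a$ and $b$ exchanged.
So $|I'|\le4\lambda+2k\lambda(\lambda+1)$, which proves \eqref{sta:phases}.

\medskip

There are $O(k^3\lambda^2)$ phases, each with $O(k^4)$ treatments, and each treatment costs $O(c^4k^4\lambda^2)$.
The total cost is $O(c^4k^{11}\lambda^4)=c^{O(1)}\lambda^4$.
\end{proof}

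\section{Cutting off a component}\label{sec:cut}

In this section, we prove Theorem \ref{thm:cut}.
Fix $r$ and $A_0$, and rescale $w$ so that $w(A_0)=1$.
We do not assume that all of $A_0$ is live, so the argument also covers the repeated use made in Section \ref{sec:reducing}.

At any moment, let $A$ be the component of $G[A_0\cap U]$ of weight more than $0.9$, and let $S$ be the set of live neighbors of $r$ that have a neighbor in $A$.
Cutter stops as soon as $A$ does not exist or $S$ is empty.
Until then, both sets can only shrink.
Note that $S\cap A_0=\varnothing$.

A \emph{lead} is a path $P=p_0\dd p_1\dd\cdots\dd p_j$ with $j\ge1$ such that, at the moment in question,
\begin{itemize}
\item $p_0\in S$ and $p_1\in A$, and
\item $P[1,j]$ is a shortest path between its ends in the graph induced on $(A\setminus N(p_0))\cup\{p_1\}$.
\end{itemize}
The only neighbor of $r$ in a lead is its first vertex.
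An initial subpath of a lead, with at least two vertices, is again a lead.

If $Q=q_0\dd q_1\dd\cdots$ is a lead that is not anticomplete to $P$, then some vertex of $Q$ has a neighbor in $P$.
The least $y$ such that $q_y$ has a neighbor in $P$ is the \emph{arrival time} of $Q$ at $P$.

\begin{lemma}\label{lem:guard}
For every lead $P$, there are a nonempty set $\Gamma(P)$ of at most $k+1$ live vertices and a set $F(P)$ of at most $4k$ positive integers with the following property.
Let $Q$ be a lead at a later moment, when $\Gamma(P)$ has been discarded, and suppose that $Q$ arrives at $P$ at time $y$.
\begin{enumerate}[\rm (a)]
\item The vertex $q_y$ has a neighbor in $\Gamma(P)$.
\item If $y\ge1$, then $q_y\notin P$, and its span $[x,x']$ on $P$ satisfies $x+y+3\in L$.
Moreover, either $x=0$, or $x\in F(P)$ and $x'\le x+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $A$ and $S$ below are those at the moment when $P$ is a lead.
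Let $B$ be the component containing $r$ of the graph induced on $\{r\}\cup((A\cup S)\setminus N[P])$.
Let $P'=P\setminus\{p_0\}$, so that $B$ is anticomplete to $P'$.
Define
\[
W=\bigl((A\cup S)\cap N(P')\cap N(B)\bigr)\setminus N[p_0].
\]
Let $\Gamma(P)$ consist of $p_0$ and the set that Theorem \ref{thm:dome} gives for $P'$, $B$ and $W$.
All of these vertices are live.
Let $F(P)$ be the set of values $f(u)$ for $u\in W\cap A$, where spans are taken on $P$.

Since $P'$ is a shortest path, every $u\in W\cap A$ satisfies $l(u)\le f(u)+2$.
For the same reason, if $u,u'\in W\cap A$ and $f(u')\ge f(u)+4$, then $u$ and $u'$ are nonadjacent.
Therefore, members of $W\cap A$ whose values of $f$ pairwise differ by at least four form an aligned set.
By Theorem \ref{thm:dome}, such a set has at most $k$ members.
So $|F(P)|\le4k$.

Now consider $Q$.
Every vertex of $P$ has a neighbor in $P$, so $q_0,\dots,q_{y-1}$ lie outside $N[P]$ and hence in $B$.
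It follows that $q_y$ has a neighbor in $B$, namely $r$ or $q_{y-1}$.
Also $q_y\notin P$: for $y\ge1$ this holds because $q_{y-1}$ has no neighbor in $P$, and for $y=0$ because $p_0$ has been discarded and $q_0\notin A_0$.
So $q_y$ is adjacent to $p_0$ or lies in $W$, which gives (a).

If $y\ge1$, then $r$, $Q[0,y]$ and $P[0,x]$ form an induced cycle of length $x+y+3$.
If also $x\ge1$, then $q_y\in W\cap A$.
This gives (b).
\end{proof}

We can now describe the strategy.

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Define
\[
T=\{0\}\cup\{j: j+3\in L\}\cup\{j: 2j+4\in L\},
\]
so that $|T|\le2c+1$.
During the game, some leads are declared to be \emph{main}.
In every round, Cutter makes the first of the following moves that is available.
\begin{enumerate}[\rm (M1)]
\item If there is $s\in S$ such that every component of $A\setminus N(s)$ has weight at most $0.8$, play $\{s\}$.

\item If there are a path $P$, declared main in an earlier round, and a current lead $Q=q_0\dd\cdots\dd q_j$ that arrives at $P$ at time $j\notin T$, play $\Gamma(Q)$.

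\item Choose $s\in S$, and let $A_s$ be the component of $A\setminus N(s)$ of weight more than $0.8$.
Since $A$ is connected and meets $N(s)$, some $a\in A\cap N(s)$ has a neighbor in $A_s$.
Apply Lemma \ref{lem:separator} to $A_s$ to obtain a set $D'$.
For each $v\in D'$, choose a lead that starts with $s\dd a$ and ends at $v$, and declare it main.
Play the union of the sets $\Gamma(P)$ over these leads $P$.
\end{enumerate}
One of these moves is available until Cutter stops.
We bound the number of moves of each kind.

\sta{\label{sta:M1}There are $O(k\lambda^2)$ moves of type {\rm(M1)}.}

Suppose that $s_1,\dots,s_m$ have been played in this way, and that $A$ still exists.
Choose two vertices of $A$ independently, with probabilities proportional to $w$.
For each $i$, they lie in a common component of $A\setminus N(s_i)$ with probability at most $0.8/0.9$.
So some two vertices of $A$ fail to do so for at least $m/9$ indices $i$.
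A path in $A$ between them contains a neighbor of each of the corresponding vertices $s_i$, and is anticomplete to $r$.
Lemma \ref{lem:batches} with $B=\{r\}$ gives $m/9\le k\lambda(\lambda+1)$.
This proves \eqref{sta:M1}.

\sta{\label{sta:M3}There are $O(c\lambda)$ moves of type {\rm(M3)}.}

Suppose that $m$ such moves have been made, and that Cutter is about to make another, with $s$, $a$ and $A_s$ as in (M3).
Let $M_i$ be the union of the leads declared main in the $i$th such move.
It contains the vertex $s$ and the set $D'$ of that move.
Hence every component of $A\setminus N[M_i]$ has weight at most $1/2$.

For each $v\in A_s$, fix a current lead $Q_v$ that starts with $s\dd a$ and ends at $v$.
If $Q_v$ is anticomplete to $M_i$, then $v$ lies in the same component of $A\setminus N[M_i]$ as $a$.
So the vertices $v\in A_s$ for which $Q_v$ is not anticomplete to $M_i$ have total weight more than $0.3$.
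By averaging, some lead $Q=Q_v$ is not anticomplete to $M_i$ for at least $0.3m$ indices $i$.

For each such $i$, the lead $Q$ arrives at one of the main leads in $M_i$, say at time $y$.
Then $y\in T$, for otherwise $Q[0,y]$ would make (M2) available.
By Lemma \ref{lem:guard}(a), the vertex $q_y$ has a neighbor in the batch of the $i$th move.
The vertices $q_y$ with $y\in T$ are live, so $0.3m\le|T|\lambda$.
This proves \eqref{sta:M3}.

\medskip

Consider a move of type (M2), and let $[x,x']$ be the span of $q_j$ on $P$.
We call $(P,x,j)$ the \emph{label} of the move.
By Lemma \ref{lem:guard}(b), we have $x+j+3\in L$.
Since $j\notin T$, it follows that $x\ge1$, and so $x\in F(P)$.
By \eqref{sta:M3}, there are $O(ck\lambda)$ main leads.
Hence there are $O(c^2k^2\lambda)$ labels.

\sta{\label{sta:M2}Each label $(P,x,j)$ belongs to $O(c^2\lambda)$ moves of type {\rm(M2)}.}

Let $Q$ and $Q'$ be the leads used in two such moves, with $Q$ used first.
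Both are disjoint from $P$, and in each of them only the last vertex has a neighbor in $P$.
If $Q$ and $Q'$ were anticomplete, then $r$, $Q$, $p_x$ and $Q'$ would form an induced cycle of length $2j+4$, contrary to $j\notin T$.
So $Q'$ arrives at $Q$, at some time $y$.

We show that $y$ belongs to a set $Y$ of size $O(c^2)$ that depends only on the label.
We put $0$, $j$ and all members of $T$ in $Y$, and so we may assume that $y$ is none of these.
Let $[z,z']$ be the span of $q'_y$ on $Q$.
Lemma \ref{lem:guard}(b) gives
\[
y+z+3\in L,\qquad z\ge1,\qquad z'-z\in\{0,1,2\}.
\]
The paths $Q'[0,y]$ and $Q[z',j]$ together form a path.
Only its first vertex is adjacent to $r$.
Since $y<j$, only its last vertex has a neighbor in $P$.
Together with $P[0,x]$ and $r$, it therefore forms an induced cycle, and so
\[
y+(j-z')+x+4\in L.
\]
Adding the two lengths shows that $2y+j+x+7-(z'-z)$ is a sum of two members of $L$.
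This leaves at most $3c^2$ values of $y$, which we also put in $Y$.

Now let $Q'$ be the lead used in the $m$th move with this label.
By Lemma \ref{lem:guard}(a), each of the $m-1$ earlier batches with this label contains a neighbor of $q'_y$ for some $y\in Y$.
The vertices of $Q'$ are live when it is chosen, so $m-1\le|Y|\lambda$.
This proves \eqref{sta:M2}.

\medskip

In total, there are $O(c^4k^2\lambda^2)$ moves of types (M1) and (M2), each of cost at most $k+1$.
There are $O(c\lambda)$ moves of type (M3), each of cost at most $(k+1)^2$.
So Cutter stops after spending $O(c^4k^3\lambda^2)$, and then (a) or (b) holds.
\end{proof}

\section{Bounding the treewidth}\label{sec:tw}

In this section, we prove Theorem \ref{thm:tw}.
A set $X$ is a \emph{balanced separator} for a weight function $w$ if every component of $G\setminus X$ has weight at most $1/2$.
We use the following standard fact.

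\begin{theorem}[See Harvey, Wood \cite{HW}]\label{thm:sep}
Let $s\in\poi$.
If every weight function on $G$ has a balanced separator of size at most $s$, then $\tw(G)\le4s$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:tw}]
Fix a weight function, and let Cutter follow the strategy of Theorem \ref{thm:game}.
At the end of the game, the discarded vertices form a balanced separator.
By Theorem \ref{thm:sep}, it suffices to find a way for Keeper to discard few vertices.
Let $p$ be the cost of the game.

For (a), let $\lambda=2d$.
After discarding each batch, Keeper repeatedly discards any live vertex with more than $2d$ discarded neighbors.
This obeys the rules.
Suppose that $p'$ vertices outside the batches are discarded in this way.
The discarded vertices span at least $2dp'$ edges and at most $d(p+p')$ edges, so $p'\le p$.
The separator has size at most $2p\le c^{O(1)}d^4$.

For (b), let $\lambda=4^t$.
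By Ramsey's theorem, any $\lambda$ vertices of $G$ include a stable set of size $t$.
Keeper discards each batch, and every live vertex with at least $\lambda$ neighbors among the vertices played so far.
Each vertex of the second kind is adjacent to all members of some stable set of $t$ played vertices.
Such a set has fewer than $\lambda$ common neighbors, since $G$ has no induced $K_{t,t}$.
The separator has size at most $p+\lambda p^t\le(2^tc)^{O(t)}$.
\end{proof}

To see that the exponent in (b) has the right order, fix $t\ge3$, and take the random graph on $n$ vertices with edge probability $n^{-2/t}/10$.
The expected number of subgraphs isomorphic to $K_{t+1}$ or $K_{t,t}$ is less than $1/2$.
With probability tending to $1$, every stable set has size at most $a$, where $a=O(n^{2/t}\log n)$.
So for large $n$, some graph has no such subgraph and no stable set larger than $a$.
This graph satisfies $\cl(G)\le2a$ and $\tw(G)\ge n/a-1$.
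With $c=2a$, its treewidth is at least $c^{t/2-1-o(1)}$.

\section{Finding stable sets, forests and colorings}\label{sec:algo}

In this section, we prove Theorem \ref{thm:algo}.
Let $G$ be a graph on $n\ge2$ vertices with $\cl(G)\le c$.
We play the $\lceil\log n\rceil$-game with uniform weights.
Let $p=c^{O(1)}\log^4n$ be the bound on its cost given by Theorem \ref{thm:game}.
The algorithms never compute Cutter's strategy, or the set of cycle lengths.
They simply try all sequences of batches of total size at most $p$.

At any moment, let $\omega(v)=2^{h(v)}$, where $h(v)$ is the number of batches played so far that contain a neighbor of $v$.
A live vertex $v$ is \emph{heavy} if $\omega(N[v]\cap U)>n$.
Initially no vertex is heavy.
Keeper will end each round with no heavy vertex, and this has two consequences.
\begin{itemize}
\item Every live vertex has $h(v)\le\log n$, so Keeper obeys the rules.
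\item Playing a batch $Z$ increases the total of $\omega$ over the live vertices by at most $n|Z|$.
\end{itemize}

The next theorem handles all sparse solutions at once.
Its method of limiting the number of neighbors that a vertex has in the guessed part of the solution is related to that of \cite{GLPPR}.

\begin{theorem}\label{thm:containers}
For every integer $d\ge0$, we can compute in time $n^{O((d+1)p)}$ a family of pairs $(J,U)$ of disjoint subsets of $V(G)$ such that:
\begin{enumerate}[\rm (a)]
\item for each pair, $|J|=O((d+1)p)$ and every component of $G[U]$ has at most $n/2$ vertices; and
\item whenever $G[X]$ is $d$-degenerate, some pair satisfies $J\subseteq X\subseteq J\cup U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an ordering of $V(G)$, and let $G[X]$ be $d$-degenerate.
Let $J$ denote the set of vertices of $X$ discarded so far, so that $J\subseteq X\subseteq J\cup U$ always holds.
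After discarding a batch, Keeper repeats the following step for as long as possible.
If some live vertex has more than $2d$ neighbors in $J$, Keeper discards the first such vertex.
Otherwise, Keeper discards the first heavy vertex.

Let Cutter follow the strategy of Theorem \ref{thm:game}.
We bound $|J|$ by considering
\[
\Phi=\sum_{v\in U}\omega(v)\max\{0,\,2d+1-|N(v)\cap J|\}.
\]
Initially $\Phi=(2d+1)n$.
The batches increase $\Phi$ by at most $(2d+1)np$ in total, and discarding a vertex never increases it.
When a vertex $v\in X$ is discarded for being heavy, every live vertex has at most $2d$ neighbors in $J$.
So $\Phi$ drops by at least $\omega(N[v]\cap U)>n$.
This happens at most $(2d+1)(p+1)$ times.

At most $p$ vertices of $J$ lie in batches.
Each remaining vertex of $J$ has more than $2d$ neighbors that entered $J$ before it.
Since $G[J]$ has at most $d|J|$ edges, there are at most $|J|/2$ vertices of this last kind.
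Hence $|J|=O((d+1)p)$.

A discarded vertex lies in $X$ if and only if it lies in the final set $J$.
So the entire run is determined by the sequence of batches and the final set $J$.
We try all $n^{O((d+1)p)}$ possibilities for these, simulate Keeper for each, and keep the outcomes that satisfy (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
Graphs with at most one vertex are handled directly.
Each algorithm below makes $n^{O(p)}$ recursive calls, on induced subgraphs with at most half as many vertices.
Passing to an induced subgraph does not increase $\cl$.
So there are $n^{O(p\log n)}$ calls in total, and it suffices to spend time $n^{O(p\log n)}$ on each.

\medskip
\noindent\textit{Stable sets.}
Apply Theorem \ref{thm:containers} with $d=0$.
For each pair $(J,U)$ with $J$ stable, recursively find a maximum weight stable set in each component of $G[U\setminus N(J)]$, and take the union of these sets with $J$.
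Every such union is stable.
By Theorem \ref{thm:containers}(b), the heaviest of them is optimal.

\medskip
\noindent\textit{Induced forests.}
For disjoint sets $X,T\subseteq V(G)$, let $H(X,T)$ be obtained from $G[X\cup T]$ by deleting the edges with both ends in $T$.
If $H(X,T)$ is a forest, then its components define a partition of $T$, which we call the \emph{trace} of $X$.
A recursive call receives disjoint sets $W$ and $T$.
For every trace, it returns a heaviest set $X\subseteq W$ with that trace, if one exists.
The first call has $W=V(G)$ and $T=\varnothing$.

Apply Theorem \ref{thm:containers} to $G[W]$ with $d=1$.
For each pair $(J,U)$ and each component $C$ of $G[U]$, make the call $(C,T\cup J)$.
If $J\subseteq X\subseteq J\cup U$, then $H(X,T)$ is the edge-disjoint union of $H(J,T)$ and the graphs $H(X\cap C,T\cup J)$.
Any two of these graphs share exactly the vertices of $T\cup J$.
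For two such forests, their partitions of $T\cup J$ determine whether their union is a forest, and if so, its partition.

We can therefore add the components one at a time, keeping a heaviest choice for each partition of $T\cup J$.
Finally, we restrict the partitions to $T$ and take the best choice over all pairs $(J,U)$.
This is correct by Theorem \ref{thm:containers}(b).
Throughout the recursion, $|T\cup J|=O(p\log n)$, so there are $n^{O(p\log n)}$ partitions to consider.

\medskip
\noindent\textit{List colorings.}
Suppose that $\varphi$ is a proper coloring from the lists.
To \emph{color} a live vertex means to give it a color, discard it, and remove that color from the lists of its live neighbors.
A vertex whose list has size one is colored as soon as possible.
We do this also before the game starts, and play on the remaining graph, keeping the same values of $n$, $p$ and $\lambda$.

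Keeper colors the vertices of each batch according to $\varphi$, and then repeats the following step while there is a heavy vertex.
Let $v$ be the first heavy vertex.
All live lists have size at least two, so each contains one of the first two colors of $\Lambda(v)$.
Hence there is a first color $i\in\Lambda(v)$ such that the vertices of $N[v]\cap U$ with $i$ in their lists have total $\omega$-weight more than $n/2$.
If $\varphi(v)=i$, then Keeper colors $v$ with $i$, and we call $(v,i)$ a \emph{success}.
Otherwise, Keeper removes $i$ from $\Lambda(v)$.
At all times, $\varphi$ respects the current lists.

The sum $\sum_{v\in U}\omega(v)|\Lambda(v)|$ starts at no more than $3n$, and the batches increase it by at most $3np$.
Each success reduces it by more than $n/2$.
So there are at most $6(p+1)$ successes.
The run is determined by the batches, the colors of their vertices, and the set of successes.

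We try all $n^{O(p)}$ possibilities for this data.
A run is abandoned if it uses an unavailable color, empties a list, or ends with a live component on more than $n/2$ vertices.
For every other run, we recursively color the live components from their current lists.
Any colorings found in this way combine to a proper coloring of $G$ from the original lists.
If $\varphi$ exists, then the run in which Cutter follows Theorem \ref{thm:game} and Keeper follows $\varphi$ produces one.
\end{proof}

\end{document}
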